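\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\cc}{{\bm{c}}}
\newcommand{\xx}{{\bm{x}}}
\newcommand{\yy}{{\bm{y}}}
\newcommand{\bb}{{\bm{b}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\cha}{char}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sums of three cubes: a short proof]{A short proof of the Browning--Glas--Wang theorem on sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

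\begin{document}

\begin{abstract}
Browning, Glas and Wang have shown that sums of three cubes of minimal degree have positive lower density in $\FF_q[t]$, provided that $\cha(\FF_q)>3$ and that a case of the Ratios Conjecture holds. We give a short proof under the same hypotheses. It runs the circle method on the projective line, where there are no oscillatory integrals, after a descent that removes the large complete exponential sums.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is an old conjecture that a positive proportion of integers are sums of three cubes. Hooley \cite{Ho86} and Heath-Brown \cite{HB} bounded the relevant second moment to within a factor $X^\ve$ of its expected size, assuming standard analytic hypotheses, including the Riemann hypothesis, for certain Hasse--Weil $L$-functions. Wang \cite{Wa1} removed the $\ve$ under further hypotheses, chief among them the Ratios Conjecture.

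Now let $K=\FF_q(t)$ and $\OK=\FF_q[t]$. For most $q$, an identity of Serre and Vaserstein \cite{Va} writes every $k\in\OK$ as $x^3+y^3+z^3$, but with $x,y,z$ of degree about $\deg k$ rather than $\frac13\deg k$. Representations of minimal degree are governed by
\[
N(d)=\#\{\xx\in\OK^6: F(\xx)=0,\ \deg x_i\le d\},\qquad F(\xx)=x_1^3+\dots+x_6^3 .
\]
Building on work of Browning and Vishe \cite{BV}, Glas and Hochfilzer \cite{GH} proved unconditionally that $N(d)\ll_\ve q^{(3+\ve)d}$ when $\cha(\FF_q)\ne3$.

Let $L(s,\cc)$ be the $L$-function of the cubic threefold $F(\xx)=\cc\cdot\xx=0$ over $K$. The Ratios Conjecture predicts the mean value of $L(s_1,\cc)^{-1}L(s_2,\cc)^{-1}$ over $\cc\in\OK^6$. This prediction is called (R2) by Browning, Glas and Wang \cite[Conjecture~3.6]{BGW}, and we recall it in \S~\ref{s:ratios}. Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BGW}}]\label{t:main}
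Let $\cha(\FF_q)>3$ and suppose that Conjecture~\ref{c:R2} \textup{(R2)} holds. Then both of the following sets have positive lower density in $\OK$:
\begin{enumerate}
\item the set of sums $x^3+y^3+z^3$ with $x,y,z\in\OK$ monic;
\item the set of $k$ that can be written as $x^3+y^3+z^3$ with $x,y,z\in\OK$ of degree at most $\lceil\frac13\deg k\rceil$.
\end{enumerate}
\end{theorem}

As in \cite{BGW}, this follows by Cauchy--Schwarz from a sharp upper bound.

\begin{theorem}\label{t:count}
Under the same hypotheses, $N(d)\ll q^{3d}$.
\end{theorem}

We know of no proof of Theorem~\ref{t:main} other than the original one. The sequel \cite{BGW2} obtains an asymptotic formula under an additional hypothesis, using the same machinery. The proof below uses no result from either paper. Its brevity has four sources. (Section numbers in \cite{BGW} refer to the arXiv version of February 2024.)

\begin{enumerate}
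\item We treat $\infty$ as one more prime, following Hase-Liu \cite{HL} and Sawin \cite{Sa}. Poisson summation then takes place in a finite ring. This removes the oscillatory integrals of \cite[\S~5]{BGW}, and it reduces the case analysis of \cite[\S~8]{BGW} to one use of H\"older's inequality.

\item Before applying Poisson summation, we strip from each variable the primes whose square divides the modulus (Lemma~\ref{l:descent}). Every complete cubic sum then obeys the square-root bound, whatever its frequency. Vectors $\cc$ with zero or square-full coordinates, which need separate treatments in \cite[\S\S~7--9]{BGW}, are no longer special.

\item We bound the contribution of the dual variety in absolute value. The extraction of linear spaces and the quadric bundles of \cite[\S~10]{BGW} give way to one quadratic character sum.

\item We use lighter tools. A resultant and a Vandermonde determinant replace the Ekedahl sieve. Splitting off the symplectic form avoids the appeal to results that rest on Lafforgue's work.
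\end{enumerate}

The underlying strategy is still that of Hooley, Heath-Brown and Wang. In particular, the local averages of \S~\ref{s:ratios}, the factorisation into three Euler products in \S~\ref{s:generic}, and the use of periodicity to remove an $\ve$ are adapted from \cite{Wa1} and \cite{BGW}. Other debts are recorded where they arise.

\section{Background}\label{s:back}

Throughout, $p=\cha(\FF_q)>3$. Implied constants may depend on $q$, on the constants in (R2), and on a small $\ve>0$ whose value may change from line to line. We write $f[n]$ for the coefficient of $u^n$ in a power series $f(u)$. We often use the Schwartz--Zippel lemma: a non-zero polynomial of degree $D$ over a field vanishes on a proportion at most $D/H$ of any product of sets of size $H$.

\subsection*{Forms and moduli}

Let $P_n$ be the space of binary forms of degree $n$ in $\FF_q[t,t_0]$, with $P_n=\{0\}$ for $n<0$. Setting $t_0=1$ identifies $P_n$ with the polynomials of degree at most $n$. A \emph{prime} $\varpi$ is either the homogenisation of a monic irreducible polynomial, in which case it is called \emph{finite}, or the form $\infty=t_0$. A \emph{modulus} is a product of primes, and the letters $r,h$ denote moduli. Put $|r|=q^{\deg r}$. There are $O(q^R)$ moduli of degree $R$. The number $\tau(x)$ of moduli dividing a non-zero form $x$ is $O(q^{\ve\deg x})$.

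For finite $\varpi$ let $\OK_\varpi$ be the completion of $\OK$ at $\varpi$, and let $\OK_\infty=\FF_q[[1/t]]$. Put
\[
A=\prod_\varpi\OK_\varpi,\qquad A_r=A/rA .
\]
Here a form $x$ is sent to $x(t,1)$ in each finite component and to $x(1,1/t)$ in $\OK_\infty$. This map respects sums and products. It sends a prime to a uniformiser in its own component and to a unit in all the others. Hence $\#A_r=|r|$, and the kernel of $P_n\to A_r$ is $rP_{n-\deg r}$. Counting dimensions, we see that
\begin{equation}\label{e:surj}
P_n\to A_r\ \text{ is injective if $n<\deg r$, and surjective if $n\ge\deg r-1$.}
\end{equation}

\subsection*{Dirichlet approximation}

Let $\chi$ be a continuous additive character of $A$. Its \emph{conductor} is the modulus $r$ such that $rA$ is the largest ideal in $\ker\chi$. If $\psi$ has conductor $r$, then $(x,y)\mapsto\psi(xy)$ is a perfect pairing on $A_r$, and the characters of conductor $r$ are the $\psi(a\,\cdot)$ with $a\in A_r^\times$. Let $\mathcal X_d$ be the set of characters whose conductor has degree at most $3d/2+1$, and put
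\[
S_d(\chi)=\sum_{x\in P_d}\chi(x^3).
\]

Every character $\alpha$ of $P_{3d}$ is the restriction of some $\chi\in\mathcal X_d$. We recall the argument from \cite[Lemma~12]{HL}. Take $R=\lfloor 3d/2\rfloor+1$. Since $\#P_R>\#P_{3d-R}$, there is a non-zero $r\in P_R$ such that $\alpha$ is trivial on $rP_{3d-R}$, and we may scale $r$ to be a modulus. By \eqref{e:surj} we have $P_{3d}/rP_{3d-R}=A_r$, which proves the claim. Orthogonality on $P_{3d}$ now gives
\begin{equation}\label{e:dirichlet}
N(d)\le q^{-3d}\sum_{\chi\in\mathcal X_d}|S_d(\chi)|^6 .
\end{equation}

\subsection*{Descent}

For a modulus $r$, define
\[
r_*=\prod_{\varpi^e\|r}\varpi^{\lfloor (e+1)/3\rfloor}.
\]
Then $r_*^2\mid r$, and $\varpi\mid r_*$ if and only if $\varpi^2\mid r$. Writing $r$ for the conductor of $\chi$, we put
\[
S_d^\flat(\chi)=\sum_{\substack{x\in P_d\\ \gcd(x,r_*)=1}}\chi(x^3),
\qquad
M(d)=\sum_{\chi\in\mathcal X_d}\tau(r_*)^5\,|S^\flat_d(\chi)|^6 .
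\]

\begin{lemma}\label{l:descent}
For $d\ge2$ we have
\[
N(d)\le q^{-3d}\sum_{\deg h\le d}\tau(h)^5|h|^3M(d-\deg h).
\]
\end{lemma}

\begin{proof}
Let $\chi\in\mathcal X_d$ have conductor $r$, and let $h\mid r_*$. The character $\chi_h=\chi(h^3\,\cdot)$ has conductor $r'=r/\gcd(r,h^3)$, and comparing exponents shows that $r'_*=r_*/h$. Since $h^2\mid r$, we have $\deg h\le d$ and $\deg r'\le\deg r-2\deg h$. Thus $\chi_h\in\mathcal X_{d-\deg h}$.

Sorting $x\in P_d$ by the value of $h=\gcd(x,r_*)$ gives
\[
S_d(\chi)=\sum_{h\mid r_*}S^\flat_{d-\deg h}(\chi_h).
\]
By H\"older's inequality and the bound $\tau(r_*)\le\tau(h)\tau(r_*/h)$, it follows that
\[
|S_d(\chi)|^6\le\sum_{h\mid r_*}\tau(h)^5\,\tau(r_*/h)^5\,|S^\flat_{d-\deg h}(\chi_h)|^6 .
\]
For fixed $h$, the fibres of $\chi\mapsto\chi_h$ have at most $\#A_{h^3}=|h|^3$ elements. Now insert this into \eqref{e:dirichlet}.
\end{proof}

The substitution $x=hy$ is classical for complete cubic sums, as in \cite{Ho86}. The gain here comes from making it in the incomplete sum, where positivity is still available.

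\subsection*{Poisson summation}

Let $\psi$ have conductor $r$. For $\cc\in A_r^6$, define
\[
T_r(a,c)=\sum_{\substack{x\in A_r\\ \gcd(x,r_*)=1}}\psi(ax^3-cx),
\qquad
\sigma_r(\cc)=\frac{\tau(r_*)^5}{|r|^4}\sum_{a\in A_r^\times}\prod_{i=1}^6T_r(a,c_i).
\]
For a unit $\lambda$, replacing $\psi$ by $\psi(\lambda\,\cdot)$ turns $T_r(a,c)$ into $T_r(\lambda^{-2}a,c)$. Hence $\sigma_r(\cc)$ does not depend on $\psi$, and so it is multiplicative in $r$ by the Chinese remainder theorem. For $\cc\in P_Z^6$ we form the power series
\[
\Phi_\cc(u)=\sum_r\sigma_r(\cc)u^{\deg r}.
\]

\begin{lemma}\label{l:poisson}
For $d\ge0$ we have
\[
M(d)=q^{6d+6}\sum_{0\le R\le 3d/2+1}q^{-2R}\sum_{\cc\in P_{R-d-2}^6}\Phi_\cc[R].
\]
\end{lemma}

\begin{proof}
Let $\deg r=R$ and $Z=R-d-2$. We claim that there is a character $\psi$ of conductor $r$ such that
\begin{equation}\label{e:poisson}
S_d^\flat(\psi(a\,\cdot))=q^{d+1-R}\sum_{c\in P_Z}T_r(a,c)\qquad(a\in A_r^\times).
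\end{equation}
If $Z<0$, then $P_Z=\{0\}$ and $P_d$ surjects onto $A_r$, so any $\psi$ will do.

If $Z\ge0$, then $P_{R-2}$ has index $q$ in $A_r$. Take $\psi$ to be a non-trivial character of $A_r/P_{R-2}$. Its conductor is $r$, because $P_{R-2}$ surjects onto $A_{r'}$ for each proper divisor $r'$ of $r$. The subgroups $P_d$ and $P_Z$ of $A_r$ are orthogonal under $\psi(xy)$, and the product of their orders is $q^R$. So each is the annihilator of the other. The indicator function of $P_d$ is therefore $q^{d+1-R}\sum_{c\in P_Z}\psi(-cx)$, which gives \eqref{e:poisson}.

The substitution $x\mapsto -x$ shows that $S^\flat_d$ is real. It remains to raise \eqref{e:poisson} to the sixth power, multiply by $\tau(r_*)^5$, and sum over $a$ and $r$.
\end{proof}

\subsection*{The dual form}

Define $F^*\in\FF_p[c_1,\dots,c_6]$ by
\begin{equation}\label{e:dual}
F^*(\xi_1^2,\dots,\xi_6^2)=\prod(\xi_1^3\pm\xi_2^3\pm\dots\pm\xi_6^3),
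\end{equation}
the product being over all $32$ choices of signs. This form has degree $48$ and is monic in $c_1$. Its roots in $c_1$ are the cube roots of the $16$ quantities $(\xi_2^3\pm\dots\pm\xi_6^3)^2$. These roots are generically distinct, so the discriminant of $F^*$ with respect to $c_1$ is a non-zero polynomial in $c_2,\dots,c_6$.

Let $V\subset\PP^5$ be the hypersurface $F=0$, and for $\cc\ne\bm0$ let $V_\cc$ be its section by $\cc\cdot\xx=0$. Over an algebraically closed field, the singular points of $V_\cc$ are the points $[\bxi]$ with $\xi_i^2=c_i$ and $F(\bxi)=0$. Thus $V_\cc$ is smooth exactly when $F^*(\cc)\ne0$. We put
\[
\mathcal S_0(Z)=\{\cc\in P_Z^6:F^*(\cc)=0\},\qquad \mathcal S_1(Z)=P_Z^6\setminus\mathcal S_0(Z).
\]
Our goal is to show that each of these sets contributes $O(q^{3Z+R})$ to $\sum_\cc|\Phi_\cc[R]|$ when $3Z\le R\le 7Z$.

\subsection*{Cohomological input}

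Fix a prime number $\ell\ne p$. Cohomology is taken over a separable closure, and $\Fr$ denotes geometric Frobenius. Besides the Weil conjectures, we need two general results.

First, let $U\subset\mathbb A^1_{\FF_q}$ be open and non-empty, and let $\mathcal G$ be a lisse $\QQ_\ell$-sheaf on $U$ that is pure of weight $w$. Write $H^i_c=H^i_c(U,\mathcal G)$. Then $H^0_c=0$ and $\dim H^2_c\le\operatorname{rank}\mathcal G$. Grothendieck's trace formula gives
\begin{equation}\label{e:trace}
\prod_{\varpi\in U}\det(1-y^{\deg\varpi}\Fr_\varpi\mid\mathcal G)=\frac{\det(1-y\,\Fr\mid H^2_c)}{\det(1-y\,\Fr\mid H^1_c)}.
\end{equation}
By Deligne \cite[Th\'eor\`eme 3.3.1]{De}, the eigenvalues of $\Fr$ on $H^i_c$ have absolute value at most $q^{(w+i)/2}$.

Second, if a closed subscheme of $\mathbb A^n$ is defined by $k$ equations of degree at most $D$, then the sum of its compactly supported Betti numbers is $O_{n,k}(D^{n+1})$. This is due to Katz \cite{Ka}.

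\section{Local exponential sums}\label{s:local}

In this section $\varpi$ is any prime, $\cc\in\OK_\varpi^6$, and $v=v_\varpi(F^*(\cc))$. The next result is the analogue, for our restricted sums, of the estimates in \cite[\S~6]{BGW}.

\begin{lemma}\label{l:powers}
Let $e\ge1$.
\begin{enumerate}
\item We have $|\sigma_{\varpi^e}(\cc)|\le(e+1)^{11}$. Hence $|\sigma_r(\cc)|\le\tau(r)^{11}$ for all $r$ and $\cc$.
\item If $e\ge v+2$, then $\sigma_{\varpi^e}(\cc)=0$.
\item If $v=1$, then $\sigma_{\varpi^2}(\cc)\ll|\varpi|^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weil's bound $|T_\varpi(a,c)|\le2|\varpi|^{1/2}$ gives $|\sigma_\varpi(\cc)|\le64$. So let $r=\varpi^e$ with $e\ge2$. Then $T_r(a,c)$ is a sum over units $x$, which we split into classes modulo $\varpi$. Translation by $\varpi^{e-1}A_r$ shows that a class contributes zero unless $3ax^2\equiv c\bmod\varpi$. By Hensel's lemma, each remaining class contains exactly one $\xi\in A_r$ with $3a\xi^2=c$. For $x=\xi+y$ with $y\in\varpi A_r$, we have
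\[
ax^3-cx=-2a\xi^3+3a\xi y^2\Bigl(1+\frac{y}{3\xi}\Bigr),
\]
and $y\mapsto y(1+y/(3\xi))^{1/2}$ permutes $\varpi A_r$. The class therefore contributes $\psi(-2a\xi^3)\,\mathfrak g(3a\xi)$, where for a unit $b$ we write
\[
\mathfrak g(b)=\sum_{y\in\varpi A_r}\psi(by^2)=\sum_{y\in A_r}\psi(by^2).
\]
The two sums agree by the same translation argument. This Gauss sum has absolute value $|r|^{1/2}$. It depends only on the square class of $b$, and it equals $|\varpi|$ when $e=2$. We conclude that
\begin{equation}\label{e:salie}
\sigma_r(\cc)=\frac{\tau(r_*)^5}{|r|^4}\sum_{(a,\bxi)}\psi(-2aF(\bxi))\prod_{i=1}^6\mathfrak g(3a\xi_i),
\end{equation}
where $a,\xi_1,\dots,\xi_6$ run over the units of $A_r$ with $3a\xi_i^2=c_i$. There are at most $64|r|$ terms, which proves (1).

A unit $\lambda$ permutes the pairs in \eqref{e:salie} by $(a,\bxi)\mapsto(\lambda^{-2}a,\lambda\bxi)$, and this multiplies $aF(\bxi)$ by $\lambda$. If $\lambda\equiv1\bmod\varpi$, the Gauss sums do not change. Averaging over such $\lambda$ removes all terms except those with $\varpi^{e-1}\mid F(\bxi)$. But $F(\bxi)$ divides $F^*(\cc)$ in $A_r$, by \eqref{e:dual}. This proves (2).

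Finally, suppose that $e=2$ and $v=1$. Then $F(\bxi)\ne0$ in every term, and we may average over all units $\lambda$. For $y\ne0$ in $A_r$, the average of $\psi(\lambda y)$ is either $0$ or $-1/(|\varpi|-1)$. This proves (3).
\end{proof}

We turn to prime moduli, where it will be useful to allow field extensions. Let $k$ be the extension of $A_\varpi$ of degree $n$, let $Q=\#k$, and let $\psi$ be a non-trivial character of $k$. Put
\[
\sigma(\cc;k)=Q^{-4}\sum_{a\in k^\times}\sum_{\xx\in k^6}\psi(aF(\xx)-\cc\cdot\xx).
\]
Then $\sigma(\cc;A_\varpi)=\sigma_\varpi(\cc)$, and $|\sigma(\cc;k)|\le64$ as before.

Let $|\varpi|^2\gamma_1,\dots,|\varpi|^2\gamma_{22}$ be the eigenvalues of $\Fr_\varpi$ on the primitive part of $H^4(V,\QQ_\ell)$. When $v=0$, let $|\varpi|^{3/2}\alpha_1,\dots,|\varpi|^{3/2}\alpha_{10}$ be those on $H^3$ of the reduction of $V_\cc$. All the $\alpha_j$ and $\gamma_j$ have absolute value $1$. Parts (1) and (2) of the next result go back to Hooley \cite{Ho86,Ho94}, and the bias in part (3) was found by Wang \cite{Wa2}.

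\begin{lemma}\label{l:primes}
The following hold.
\begin{enumerate}
\item If $v=0$, then $\sigma(\cc;k)=-Q^{-1/2}\sum_j\alpha_j^n-Q^{-1}\sum_j\gamma_j^n$.
\item If $v=1$, then $\sigma(\cc;k)\ll Q^{-1/2}$.
\item Suppose that $\cc=(b_1,b_1,b_2,b_2,b_3,b_3)$ and that $\varpi$ does not divide
\[
D(\bb)=b_1b_2b_3\prod_{i<j}(b_i^3-b_j^3).
\]
Then $\sigma(\cc;k)=1+O(Q^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\cc\not\equiv\bm0\bmod\varpi$. Let $\nu$ be the number of zeros of $F$ in $k^6$, and let $\nu(\cc)$ be the number of these with $\cc\cdot\xx=0$. Summing over $a$, and then over scalar multiples of $\xx$, gives
\begin{equation}\label{e:count}
\sigma(\cc;k)=\frac{Q\nu(\cc)-\nu}{Q^3(Q-1)}.
\end{equation}
By the trace formula,
\[
\nu=Q^5+(Q-1)Q^2\sum_j\gamma_j^n=Q^5+O(Q^3).
\]
If $v=0$, then likewise $\nu(\cc)=Q^4-(Q-1)Q^{3/2}\sum_j\alpha_j^n$. This proves (1).

For (2), choose square roots $\xi_i$ of the $c_i$. Those that are units lie in an unramified extension of $\OK_\varpi$, while the others satisfy $v_\varpi(\xi_i^3)\ge3/2$. So each factor in \eqref{e:dual} is a unit or has valuation at least $1$. As $v=1$, exactly one factor is not a unit. Moreover every $\xi_i$ is a unit, since otherwise changing its sign would produce a second such factor. The reduction of $V_\cc$ therefore has exactly one singular point. This point is defined over $k$ and has non-zero coordinates. We now let $\bxi\in k^6$ represent it.

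The quadratic form $g(\yy)=\sum\xi_iy_i^2$ is non-degenerate and $\bxi$ is isotropic for it. The hyperplane $\cc\cdot\xx=0$ is $\bxi^\perp$. Write $\bxi^\perp=k\bxi\oplus W$, so that $g$ is non-degenerate on the $4$-dimensional space $W$. For $\yy\in W$ we have
\[
F(\lambda\bxi+\yy)=3\lambda g(\yy)+F(\yy).
\]
The intersection $g=F=0$ in $\PP(W)$ is a smooth curve, necessarily of genus $4$. Indeed, if $dF=-3\lambda\,dg$ on $W$ at one of its points $\yy$, then $\lambda\bxi+\yy$ would be a second singular point of $V_\cc$. By Weil's bound the cone over this curve has $Q^2+O(Q^{3/2})$ points, whereas $g$ has $Q^3+O(Q^2)$ zeros in $W$. Solving for $\lambda$, we obtain
\[
\nu(\cc)=\bigl(Q^4-Q^3+O(Q^2)\bigr)+Q\bigl(Q^2+O(Q^{3/2})\bigr)=Q^4+O(Q^{5/2}).
\]
Now (2) follows from \eqref{e:count}.

For (3), put $x_{2i-1}=y_i+z_i$ and $x_{2i}=y_i-z_i$. The equations become
\[
\bb\cdot\yy=0,\qquad 3\sum_{i=1}^3 y_iz_i^2=-\sum_{i=1}^3 y_i^3 .
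\]
The vector $\yy=\bm0$ gives $Q^3$ solutions. Let $\chi_2$ be the quadratic character of $k$, and let $f(\yy)=3y_1y_2y_3\sum y_i^3$. If $y_1y_2y_3\ne0$, there are $Q^2+Q\chi_2(f(\yy))$ choices of $\bm z$, by \cite[Theorem~6.27]{LN}. Since $\varpi\nmid D(\bb)$, each of the $O(Q)$ remaining $\yy$ has exactly one zero coordinate and satisfies $\sum y_i^3\ne0$. Such a $\yy$ gives $Q^2+O(Q)$ solutions. It is also a simple zero of the sextic $f$ on the projective line $\bb\cdot\yy=0$, so $f$ is not a constant multiple of a square there. Weil's bound gives $\sum_{\bb\cdot\yy=0}\chi_2(f(\yy))\ll Q^{3/2}$. Hence $\nu(\cc)=Q^4+Q^3+O(Q^{5/2})$, and (3) follows from \eqref{e:count}.
\end{proof}

\section{The Ratios Conjecture}\label{s:ratios}

From now on, in any expression attached to a prime $\varpi$, we write
\[
Q=|\varpi|,\qquad z=u^{\deg\varpi}.
\]
Let $\varpi$ be finite and let $\cc\in\OK_\varpi^6$ satisfy $F^*(\cc)\ne0$. Extending our earlier notation, let $Q^{3/2}\alpha_j$ be the eigenvalues of $\Fr_\varpi$ on the inertia invariants of $H^3(V_\cc,\QQ_\ell)$. There are at most ten of them. The polynomial $\prod_j(1-\alpha_jX)$ is locally constant in $\cc$ \cite[Theorem~5.1]{Ki}. It has real coefficients, and $|\alpha_j|\le1$ \cite[Theorem~5.46]{Kahn}. Put
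\[
\Psi_\varpi(\cc,z)=\Bigl(1-\frac{z^2}{Q}\Bigr)\prod_{j}\Bigl(1-\frac{\gamma_jz}{Q}\Bigr)\prod_j\Bigl(1-\frac{\alpha_jz}{Q^{1/2}}\Bigr).
\]
For $\cc\in\OK^6$ with $F^*(\cc)\ne0$, define $\Psi_\cc(u)=\prod_{\varpi\ne\infty}\Psi_\varpi(\cc,z)$. With $u=q^{1/2-s}$, this is
\[
\Psi_\cc(u)=\frac{1}{\zeta_K(2s)\,L(s+\frac12,V)\,L(s,\cc)},
\]
the function denoted by $\Phi^{\cc,1}(s)$ in \cite{BGW}. It is holomorphic for $|u|<1$. Indeed, $\zeta_K(2s)^{-1}$ and $L(s+\frac12,V)^{-1}$ are polynomials in $u$, since $V$ is defined over $\FF_q$. Apart from finitely many polynomial factors, $L(s,\cc)^{-1}$ is given by \eqref{e:trace} with $w=3$ and $y=u/q^2$.

The arithmetic factor in the Ratios Conjecture is
\[
\mathcal A(u_1,u_2)=\prod_{\varpi\ne\infty}\Bigl(1-\frac{z_1z_2}{Q}\Bigr)\int_{\OK_\varpi^6}\Psi_\varpi(\cc,z_1)\Psi_\varpi(\cc,z_2)\,d\cc,
\]
where $d\cc$ is the Haar probability measure. This is the factor $A_{F,2}(s_1,s_2)$ of \cite{BGW}. There the coefficients are defined as limits of averages over expanding boxes, which agree with the Haar integrals by local constancy and the Chinese remainder theorem. Since $\zeta_K(s_1+s_2)=(1-u_1u_2)^{-1}$, the hypothesis \cite[Conjecture~3.6]{BGW} reads as follows.

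\begin{conjecture}[R2]\label{c:R2}
For some $\beta\in[0,1]$, the estimate
\[
\frac1{\#\mathcal S_1(Z)}\sum_{\cc\in\mathcal S_1(Z)}\Psi_\cc(u_1)\Psi_\cc(u_2)=\Bigl(\frac1{1-u_1u_2}+O(q^{-6\beta Z})\Bigr)\mathcal A(u_1,u_2)
\]
holds uniformly for integers $Z\ge1$ and $|u_1|=|u_2|=q^{-\beta-1/Z}$.
\end{conjecture}

If $\varpi\nmid F^*(\cc)$ and $|z|\le Q^{1/8}$, then Lemma~\ref{l:primes}(1) gives
\begin{equation}\label{e:expand}
\Psi_\varpi(\cc,z)=1+\sigma_\varpi(\cc)z+\frac{\kappa z^2}{Q}+O(Q^{-9/8}),
\qquad\text{where }\ \kappa=\sum_{i<j}\alpha_i\alpha_j-1.
\end{equation}

\begin{lemma}\label{l:A}
The product $\mathcal A(u_1,u_2)$ converges absolutely and uniformly for $|u_1|,|u_2|\le q^{1/8}$.
\end{lemma}

\begin{proof}
Let $k=A_\varpi$, let $k'$ be its quadratic extension, and write $\sigma=\sigma(\cc;k)$ and $\sigma'=\sigma(\cc;k')$. With $\nu=Q^5+O(Q^3)$ as before, orthogonality in $\cc\in k^6$ gives
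\[
\int\sigma=\frac{Q-1}{Q^4},\qquad
\int\sigma^2=\frac{(Q-1)^2\nu+Q^6-\nu}{Q^8},\qquad
\int\sigma'=\frac{Q^2\nu-Q^6}{Q^8}.
\]
For the last formula, note that the annihilator of $k$ in $k'$ is a line $\theta k$, and that $F(\theta\xx)=\theta^3F(\xx)$. Up to $O(Q^{-2})$, the three integrals equal $0$, $Q^{-1}$ and $Q^{-1}$.

Let $v=v_\varpi(F^*(\cc))$. The set where $v\ge1$ has measure $O(Q^{-1})$. We claim that the set where $v\ge2$ has measure $O(Q^{-2})$. If the discriminant of $F^*$ with respect to $c_1$ is a unit at $(c_2,\dots,c_6)$, then Hensel's lemma confines $c_1$ to at most $48$ classes modulo $\varpi^2$. The other $(c_2,\dots,c_6)$ have measure $O(Q^{-1})$, and for these $c_1$ is confined to at most $48$ classes modulo $\varpi$. This proves the claim.

By Lemma~\ref{l:primes}(2) and the bounds $|\sigma|,|\sigma'|\le64$, restricting to $v=0$ therefore changes each of the three integrals by $O(Q^{-3/2})$. When $v=0$, Lemma~\ref{l:primes}(1) shows that
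\[
\sigma^2+\sigma'=2(\kappa+1)/Q+O(Q^{-3/2}),
\]
whence $\int_{v=0}\kappa\ll Q^{-1/2}$. Now use \eqref{e:expand} where $v=0$, and the estimate $\Psi_\varpi=1+O(Q^{-3/8})$ elsewhere. For $|z_1|,|z_2|\le Q^{1/8}$ we get
\[
\int\Psi_\varpi(\cc,z_1)\Psi_\varpi(\cc,z_2)\,d\cc=1+\frac{z_1z_2}{Q}+O(Q^{-9/8}).
\]
So each factor of $\mathcal A$ is $1+O(Q^{-9/8})$.
\end{proof}

The following is the only consequence of (R2) that we use.

\begin{proposition}\label{p:mean}
Assume \textup{(R2)}. If $Z\ge1$ and $0\le n\le3Z$, then
\[
\sum_{\cc\in\mathcal S_1(Z)}|\Psi_\cc[n]|^2\ll q^{6Z}.
\]
\end{proposition}

\begin{proof}
Extract the coefficient of $u_1^nu_2^n$ in Conjecture~\ref{c:R2} by Cauchy's formula. The left side gives the mean of $|\Psi_\cc[n]|^2$, because $\Psi_\cc$ has real coefficients. The main term gives a partial sum of the diagonal coefficients of $\mathcal A$, which is $O(1)$ by Lemma~\ref{l:A}. The error term gives $O(q^{-6\beta Z+2n(\beta+1/Z)})=O(1)$.
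\end{proof}

\section{Contribution away from the dual variety}\label{s:generic}

Let $Z\ge1$ and $\cc\in P_Z^6$. We call a prime \emph{good} if it is finite and does not divide $F^*(\cc)$, and \emph{bad} otherwise. Define formal power series
\[
G_\cc(u)=\prod_{\varpi\text{ good}}\frac{1+\sigma_\varpi(\cc)z}{\Psi_\varpi(\cc,z)},
\qquad
B_\cc(u)=\prod_{\varpi\text{ bad}}\Bigl(1-\frac{z}{Q^{1/2}}\Bigr)^{-34}\sum_{e\ge0}|\sigma_{\varpi^e}(\cc)|z^e .
\]
At a good prime, the Euler factor of $\Phi_\cc$ is $1+\sigma_\varpi(\cc)z$, by Lemma~\ref{l:powers}(2). At any finite prime, $\Psi_\varpi$ has at most $34$ inverse roots, each of size at most $Q^{-1/2}$. So $(1-z/Q^{1/2})^{-34}$ majorises $1/\Psi_\varpi$ coefficient by coefficient. For $\cc\in\mathcal S_1(Z)$ it follows that
\begin{equation}\label{e:factor}
|\Phi_\cc[R]|\le\sum_{n+i+j=R}|\Psi_\cc[n]|\,|G_\cc[i]|\,B_\cc[j].
\end{equation}
We shall show that the coefficients of $G_\cc$ and $B_\cc$ decay exponentially on average. We first allow a loss of $q^{\ve Z}$, and then remove it.

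\subsection{Good primes}

\begin{lemma}\label{l:good}
If $\cc\in\mathcal S_1(Z)$, then $G_\cc[m]\ll q^{\ve Z-m/100}$.
\end{lemma}

\begin{proof}
The good primes form an open set $U\subset\mathbb A^1$, over which the equations of $V_\cc$ define a smooth proper family $\pi\colon\mathcal V\to U$. Let $\mathcal F=R^3\pi_*\QQ_\ell$. The cup product is a symplectic form on $\mathcal F$, so
\[
(\textstyle\bigwedge^2\mathcal F)(3)=\QQ_\ell\oplus\mathcal G,
\]
where $\mathcal G$ is lisse of rank $44$ and pure of weight $0$. The trace of $\Fr_\varpi$ on $\mathcal G$ is $\kappa$. By \eqref{e:expand}, for $|z|\le Q^{1/8}$ the Euler factor of $G_\cc$ equals
\[
\det(1-z^2Q^{-1}\Fr_\varpi\mid\mathcal G)\,\bigl(1+O(Q^{-9/8})\bigr).
\]
Here we use the fact that both $\Psi_\varpi$ and this determinant are bounded away from zero. Thus $G_\cc(u)$ is the product of \eqref{e:trace}, taken at $y=u^2/q$, and a holomorphic function that is $O(1)$ for $|u|<q^{1/8}$.

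Let $b=\dim H^1_c(U,\mathcal G)$. By the K\"unneth formula, $\mathcal G(-3)$ is a direct summand of the sixth higher direct image of $\QQ_\ell$ under $\mathcal V\times_U\mathcal V\to U$. The Leray spectral sequence with compact supports is concentrated in two adjacent columns, so it degenerates. Hence $b\le\dim H^7_c(\mathcal V\times_U\mathcal V,\QQ_\ell)$. Embed $U$ as a closed curve in $\mathbb A^2$ by inverting $F^*(\cc)$, and split $\PP^5\times\PP^5$ into $36$ affine cells. This partitions $\mathcal V\times_U\mathcal V$ into $36$ pieces, each defined by five equations of degree $O(Z)$ in at most $12$ variables. Katz's bound gives $b\ll Z^{13}$.

Let $a_n$ be the trace of $\Fr^n$ on $H^1_c(U,\mathcal G)$. Deligne's theorem gives $|a_n|\le bq^{n/2}$, while the trace formula over $\FF_{q^n}$ gives $|a_n|\le88q^n$. Interpolating, we find that $a_n\ll b^{1/20}q^{39n/40}$. Now let $|u|\le q^{1/100}$, so that $|y|\le q^{-49/50}$. The numerator in \eqref{e:trace} is $O(1)$, and
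\[
\bigl|\log\det(1-y\,\Fr\mid H^1_c)\bigr|\le\sum_{n\ge1}|a_ny^n|\ll b^{1/20}\ll Z^{13/20}.
\]
Hence $G_\cc(u)\ll q^{\ve Z}$ on this disc, and Cauchy's inequality completes the proof.
\end{proof}

\subsection{Bad primes}

For $\cc\in\mathcal S_1(Z)$, let $h_\cc$ be the largest modulus whose square divides the form $F^*(\cc)$.

\begin{lemma}\label{l:bad}
If $\cc\in\mathcal S_1(Z)$, then $B_\cc[m]\ll q^{\ve Z}\min\{1,|h_\cc|q^{-m/4}\}$.
\end{lemma}

\begin{proof}
Take $u=q^\theta$ with $\theta\in\{0,\frac14\}$, and consider the Euler factor of $B_\cc$ at a bad prime with $v=v_\varpi(F^*(\cc))$. If $v\le1$, it is $O(1)$ by Lemmas~\ref{l:powers} and~\ref{l:primes}. If $v\ge2$, it is $O((v+1)^{12}Q^{\theta(v+1)})$ by Lemma~\ref{l:powers}, and in this case $v+1\le4\lfloor v/2\rfloor$. Therefore
\[
B_\cc[m]\,q^{\theta m}\le B_\cc(q^\theta)\ll\tau(F^*(\cc))^{O(1)}|h_\cc|^{4\theta}\ll q^{\ve Z}|h_\cc|^{4\theta}.\qedhere
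\]
\end{proof}

Next we show that $h_\cc$ is usually small. We use Poonen's idea \cite{Po} of differentiating in $t$ and perturbing by $p$th powers. The Vandermonde argument at the end is a standard device for congruences in short intervals; compare \cite{KS}.

\begin{lemma}\label{l:sieve}
Let $\delta=1/(2352p)$ and $0<Y\le Z$. Then
\[
\#\{\cc\in\mathcal S_1(Z):\deg h_\cc\ge Y\}\ll q^{6Z+\ve Z-\delta Y}.
\]
\end{lemma}

\begin{proof}
Either the finite primes or $\infty$ account for at least half of $\deg h_\cc$. Interchanging $t$ and $t_0$ permutes $\mathcal S_1(Z)$ and turns $\infty$ into a finite prime. So we may set $t_0=1$ and count those $\cc$ for which $h^2\mid F^*(\cc)$ for some monic polynomial $h$ of degree at least $Y/2$.

Let $\mathcal R(X_2,\dots,X_6;W_1,\dots,W_6)$ be the resultant with respect to $X_1$ of
\[
F^*(\bm X)\qquad\text{and}\qquad\sum_{i=1}^6W_i\,\partial_iF^*(\bm X).
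\]
It is a non-zero polynomial, since at $\bm W=(1,0,\dots,0)$ it is the discriminant of $F^*$, up to sign. Write $\cc'=d\cc/dt$. If $h^2\mid F^*(\cc)$, then $h$ divides both $F^*(\cc)$ and its derivative. Hence $h$ divides
\[
\mathcal R_\cc=\mathcal R(c_2,\dots,c_6;\cc').
\]

We first count the $\cc$ with $\mathcal R_\cc=0$. Partition $P_Z^6$ into cosets of the group of vectors $(a_i^p+tb_i^p)_{i\le6}$, where $a_i,b_i\in\OK$ have degree less than $\lfloor Z/p\rfloor$. Moving within a coset adds $a_i^p+tb_i^p$ to $c_i$ and adds $b_i^p$ to $c_i'$. This is an invertible affine substitution over $K$. So on each coset, $\mathcal R_\cc$ is a non-zero polynomial of bounded degree in the twelve quantities $a_i^p,b_i^p$. It therefore vanishes for a proportion $O(q^{-Z/p})$ of all $\cc$, which is acceptable.

To count the remaining $\cc$, let $H=\lceil\delta Y\rceil$ and partition $P_Z^6$ into sets
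\[
\{(c_1+b^p,c_2,\dots,c_6):b\in\OK,\ \deg b<H\}
\]
of size $q^H$. The polynomial $\mathcal R_\cc$ is constant on each set and has degree $O(Z)$. If it is non-zero, it leaves $O(q^{\ve Z})$ possibilities for $h$. It now suffices to show that each $h$ accounts for at most $48$ values of $b$.

Let $f(X)=F^*(X,c_2,\dots,c_6)$, which is monic of degree $48$. Suppose that $h\mid f(y_i)$ for $49$ distinct elements $y_i=c_1+b_i^p$. Lagrange interpolation gives
\[
\sum_i\frac{f(y_i)}{\prod_{j\ne i}(y_i-y_j)}=1 .
\]
Clearing denominators, we see that $h$ divides $\prod_{i<j}(b_i-b_j)^p$. But this product is non-zero and has degree at most $1176p(H-1)<Y/2$, a contradiction.
\end{proof}

\subsection{Removing the \texorpdfstring{$\ve$}{epsilon}}

\begin{lemma}\label{l:moments}
There exists $\eta>0$ such that, for $0\le m\le7Z$,
\[
\sum_{\cc\in\mathcal S_1(Z)}\bigl(|G_\cc[m]|^4+B_\cc[m]^4\bigr)\ll q^{6Z-\eta m}.
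\]
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Let $X(\cc)$ denote the summand. Apply Lemmas~\ref{l:good} and~\ref{l:bad}, and treat those $\cc$ with $\deg h_\cc\ge m/8$ by Lemma~\ref{l:sieve}. This gives
\begin{equation}\label{e:lossy}
q^{-6Z}\sum_{\cc\in\mathcal S_1(Z)}X(\cc)\ll q^{\ve Z-\delta m/8},
\end{equation}
which suffices if $Z\le5m$.

Suppose that $Z>5m$. Recall that $G_\cc$ and $B_\cc$ are defined for every $\cc\in P_Z^6$. In either Euler product, the coefficient of $z^e$ at $\varpi$ depends only on the image of $\cc$ in $A_{\varpi^e}^6$. Hence $X$ is a sum of functions, independent of $Z$, each of which factors through $A_r^6$ for some $r$ of degree at most $4m$. By \eqref{e:surj}, the mean of $X$ over $P_Z^6$ equals its mean over $P_{5m}^6$.

By \eqref{e:lossy}, the set $\mathcal S_1(5m)$ contributes $O(q^{\ve m-\delta m/8})$ to the latter mean. The set $\mathcal S_0(5m)$ has proportion $O(q^{-5m})$. On it we have $G_\cc=1$, and $B_\cc[m]\ll q^{m+\ve m}$ by Lemma~\ref{l:powers}(1). So it contributes $O(q^{\ve m-m})$. Since $X\ge0$, the lemma follows.
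\end{proof}

\begin{proposition}\label{p:generic}
Assume \textup{(R2)}. If $Z\ge1$ and $3Z\le R\le7Z$, then
\[
\sum_{\cc\in\mathcal S_1(Z)}|\Phi_\cc[R]|\ll q^{3Z+R}.
\]
\end{proposition}

\begin{proof}
As sets of polynomial vectors, $\mathcal S_1(Z)\subset\mathcal S_1(\lceil R/3\rceil)$. Proposition~\ref{p:mean} therefore gives $\sum_{\cc\in\mathcal S_1(Z)}|\Psi_\cc[n]|^2\ll q^{2R}$ for $n\le R$. Now sum \eqref{e:factor} over $\cc$, and apply H\"older's inequality with exponents $2,4,4$. By Lemma~\ref{l:moments}, the result is
\[
\ll\sum_{i,j\ge0}q^{R}\,q^{(6Z-\eta i)/4}\,q^{(6Z-\eta j)/4}\ll q^{3Z+R}.\qedhere
\]
\end{proof}

\section{Contribution from the dual variety}\label{s:dual}

The next estimate is unconditional. We sort the zeros of $F^*$ by square classes, as in Heath-Brown \cite{HB} and Glas--Hochfilzer \cite{GH}.

\begin{proposition}\label{p:dual}
If $Z\ge1$ and $0\le R\le7Z$, then
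\[
\sum_{\cc\in\mathcal S_0(Z)}|\Phi_\cc[R]|\ll q^{3Z+R}.
\]
\end{proposition}

\begin{proof}
Regard $\cc\in\mathcal S_0(Z)$ as a vector of polynomials. Write each non-zero coordinate as $c_i=m_ie_i^2$, where $m_i$ is square-free and its leading coefficient is either $1$ or a fixed non-square. Distinct $m$ of this kind have square roots that are linearly independent over $K$. So by \eqref{e:dual}, we can choose the signs of the $e_i$ in such a way that
\[
\sum_{i:\,m_i=m}e_i^3=0\qquad\text{for every }m.
\]
Call a non-empty set $\{i:m_i=m\}$ a \emph{block}. No block has size $1$. A block $\{i,j\}$ has $c_i^3=c_j^3$, so its coordinates can be chosen in $O(q^Z)$ ways. For a block of size $n\ge3$, the number of ways is
\[
\ll\sum_{\deg m\le Z}q^{(Z-\deg m)(n-1)/2}\ll Zq^{(n-1)Z/2}.
\]
Thus only $O(Z^2q^{5Z/2})$ vectors have a zero coordinate or a block of size at least $3$. By Lemma~\ref{l:powers}(1), each of them contributes $O(q^{R+\ve Z})$, which is acceptable.

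The other vectors have three blocks of size $2$. Now $\sigma_r(\cc)$ is unchanged if we permute the coordinates, or multiply one of them by a cube root of unity in $\FF_q$. So it is enough to consider $\cc=(b_1,b_1,b_2,b_2,b_3,b_3)$, where the $b_i$ lie in distinct square classes. Cube roots of unity are squares, so $D(\bb)\ne0$.

Fix such a $\bb\in P_Z^3$. Let $g$ be the multiplicative function with $g(\varpi)=C|\varpi|^{-1/2}$ for $\varpi\nmid D(\bb)$, and with $g(\varpi^e)=(e+1)^{11}$ at all other prime powers. If the constant $C$ is large enough, then Lemmas~\ref{l:powers}(1) and~\ref{l:primes}(3) give $|\sigma_r(\cc)|\le\sum_{h\mid r}g(h)$. Therefore
\[
q^{-R}|\Phi_\cc[R]|\ll\sum_h\frac{g(h)}{|h|}
\ll\prod_{\varpi\mid D(\bb)}\Bigl(1+O\Bigl(\frac1{|\varpi|}\Bigr)\Bigr)
\ll\sum_{\substack{h\mid D(\bb)\\ h\text{ square-free}}}|h|^{-1/2}.
\]
The terms with $\deg h>Z$ contribute $O(q^{\ve Z-Z/2})$, by the divisor bound. If $h$ is square-free and $\deg h\le Z$, then $h\mid D(\bb)$ for a proportion at most $\prod_{\varpi\mid h}12/|\varpi|\ll|h|^{\ve-1}$ of all $\bb\in P_Z^3$, by \eqref{e:surj}. Summing over $\bb$, we obtain
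\[
\ll q^{3Z+R}\sum_h|h|^{\ve-3/2}\ll q^{3Z+R}.\qedhere
\]
\end{proof}

\section{Final remarks}

\subsection{Proof of Theorem \ref{t:count}}

Consider the term of Lemma~\ref{l:poisson} indexed by $R$, and put $Z=R-d-2$. Since $R\le3d/2+1$, we have
\[
3Z-R=2R-3d-6<0 .
\]
If $R>7Z$, then there are $O(q^{6R/7})$ vectors $\cc$, and $\Phi_\cc[R]\ll q^{R+\ve R}$ by Lemma~\ref{l:powers}(1). If $R\le7Z$, then $Z\ge1$, and Propositions~\ref{p:generic} and~\ref{p:dual} apply. Hence
\[
q^{-6d}M(d)\ll\sum_{0\le R\le3d/2+1}\bigl(q^{\ve R-R/7}+q^{2R-3d}\bigr)\ll1 .
\]
Lemma~\ref{l:descent} now gives $N(d)\ll q^{3d}\sum_h\tau(h)^5|h|^{-3}\ll q^{3d}$. \qed

\subsection{Proof of Theorem \ref{t:main}}

Let $\rho(k)$ be the number of representations $k=x^3+y^3+z^3$ with $x,y,z$ monic of degree $d$. Then $\sum_k\rho(k)=q^{3d}$ and $\sum_k\rho(k)^2\le N(d)$. By Cauchy--Schwarz and Theorem~\ref{t:count},
\[
\#\{k:\rho(k)>0\}\ge q^{6d}/N(d)\gg q^{3d}.
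\]
Each such $k$ has degree exactly $3d$, since $p\ne3$, and so it belongs to both sets in the theorem. Taking $d=\lfloor n/3\rfloor$, we see that each set contains $\gg q^n$ polynomials of degree at most $n$. \qed

\subsection{Scope of the argument}

The same use of Cauchy--Schwarz shows that $\{x^3+y^3+z^3:x,y,z\in S\}$ has positive lower density whenever $S\subset\OK$ does, which is also proved in \cite[\S~11]{BGW}. Both theorems remain conditional, as they are in \cite{BGW}. The Ratios Conjecture enters only through the upper bound in Proposition~\ref{p:mean}, so any proof of that bound would make them unconditional. On the other hand, \eqref{e:dirichlet} and Lemma~\ref{l:descent} give away constant factors, so the method does not recover the asymptotic formula of \cite{BGW2}.

\begin{thebibliography}{99}

\bibitem{BGW} T. Browning, J. Glas and V. Y. Wang, Sums of three cubes over a function field. \emph{Forum Math. Sigma} \textbf{14} (2026), e112. arXiv:2402.07146.

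\bibitem{BGW2} T. Browning, J. Glas and V. Y. Wang, Optimal sums of three cubes in $\FF_q[t]$. \emph{Math. Z.} \textbf{310} (2025), Paper No.~65.

\bibitem{BV} T. Browning and P. Vishe, Rational points on cubic hypersurfaces over $\FF_q(t)$. \emph{Geom. Funct. Anal.} \textbf{25} (2015), 671--732.

\bibitem{De} P. Deligne, La conjecture de Weil. II. \emph{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem{GH} J. Glas and L. Hochfilzer, On a question of Davenport and diagonal cubic forms over $\FF_q(t)$. arXiv:2208.05422.

\bibitem{HL} M. Hase-Liu, A higher genus circle method and an application to geometric Manin's conjecture. arXiv:2402.10498.

\bibitem{HB} D. R. Heath-Brown, The circle method and diagonal cubic forms. \emph{Phil. Trans. R. Soc. Lond. A} \textbf{356} (1998), 673--699.

\bibitem{Ho86} C. Hooley, On Waring's problem. \emph{Acta Math.} \textbf{157} (1986), 49--97.

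\bibitem{Ho94} C. Hooley, On nonary cubic forms. III. \emph{J. reine angew. Math.} \textbf{456} (1994), 53--63.

\bibitem{Kahn} B. Kahn, \emph{Zeta and $L$-functions of varieties and motives}. Cambridge University Press, 2020.

\bibitem{Ka} N. M. Katz, Sums of Betti numbers in arbitrary characteristic. \emph{Finite Fields Appl.} \textbf{7} (2001), 29--44.

\bibitem{Ki} M. Kisin, Local constancy in $p$-adic families of Galois representations. \emph{Math. Z.} \textbf{230} (1999), 569--593.

\bibitem{KS} S. V. Konyagin and T. Steger, On polynomial congruences. \emph{Math. Notes} \textbf{55} (1994), 596--600.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}. 2nd ed., Cambridge University Press, 1997.

\bibitem{Po} B. Poonen, Squarefree values of multivariable polynomials. \emph{Duke Math. J.} \textbf{118} (2003), 353--373.

\bibitem{Sa} W. Sawin, The asymptotic in Waring's problem over function fields via a singular locus in the circle method. arXiv:2412.14053.

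\bibitem{Va} L. N. Vaserstein, Sums of cubes in polynomial rings. \emph{Math. Comp.} \textbf{56} (1991), 349--357.

\bibitem{Wa1} V. Y. Wang, Sums of cubes and the Ratios Conjectures. arXiv:2108.03398.

\bibitem{Wa2} V. Y. Wang, Special cubic zeros and the dual variety. \emph{J. Lond. Math. Soc.} \textbf{110} (2024).

\end{thebibliography}

\end{document}
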